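\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}[1]{\operatorname{#1}}

\begin{document}
\title{Nef Divisors on the Voronoi Compactification of $\calA_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Principally polarized complex abelian varieties of dimension $g$ are parametrized by the quotient $\calA_g$ of the Siegel space $\HH_g$ by $\Gamma_g=\on{Sp}(2g,\ZZ)$. The second Voronoi decomposition defines a projective toroidal compactification $\calA_g^*$, whose modular meaning is due to Alexeev \cite{Al}. We write $L$ for the $\QQ$-line bundle of modular forms of weight one.

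For $g=2,3$ the boundary $D$ is irreducible. Hulek \cite{Hu} proved that $aL-bD$ is then nef exactly when $a\ge12b\ge0$, and he conjectured the same answer in every genus. Hulek and Sankaran \cite{HS} found that $\calA_4^*$ has Picard number three, with nef cone
$$
\{aL-bD-cE;\ a\ge 12b,\ b\ge 2c\ge0\}.
$$
Here $D$ is pulled back from the perfect cone compactification and $E$ is the exceptional divisor. They remark that they could not treat $g=5$. Shepherd-Barron \cite{SB} established Hulek's inequalities in all genera for the perfect cone compactification, which differs from $\calA_g^*$ once $g\ge4$. As far as we know, neither the Picard group nor the nef cone of $\calA_g^*$ has been determined for any $g\ge5$.

In genus $5$ the Voronoi fan has $222$ classes of maximal cones and is not simplicial, and the boundary has nine components (see \cite{BG}, \cite{DGSW}, \cite{DHS}). Let $\Delta_1,\Delta_4,\Delta_5$ be the components belonging to the form $x^2$ and to the root lattices $\sD_4$ and $\sD_5$. We shall see that a $\QQ$-Cartier divisor supported on the boundary is determined by its multiplicities along these three (measured on the moduli stack), and that these can be prescribed freely. Let $D$, $E$, $F$ be the divisors with multiplicities $(1,4,5)$, $(0,1,0)$, $(0,0,1)$. Again $D$ is the pull-back of the boundary of the perfect cone compactification. Our main result is the following

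\begin{theorem}\label{main}
The classes $L,D,E,F$ form a basis of $\on{Pic}(\calA_5^*)\otimes\QQ$. The divisor $aL-bD-cE-dF$ is nef if and only if
\begin{equation}\label{ineq}
a\ge12b,\qquad b-2c\ \ge\ c-2d\ \ge\ 0,\qquad d\ge0.
\end{equation}
\end{theorem}

This is a special case of a statement valid in every higher genus. Let $\calA_g^{\le5}\subset\calA_g^*$ be the open set of degenerations of torus rank at most $5$. The divisors $D,E,F$ are defined on it in the same way. We call a divisor on $\calA_g^{\le5}$ nef if it has non-negative degree on all complete curves.

\begin{theorem}\label{partial}
For every $g\ge5$ the classes $L,D,E,F$ form a basis of $\on{Pic}(\calA_g^{\le5})\otimes\QQ$, and $aL-bD-cE-dF$ is nef on $\calA_g^{\le5}$ if and only if \eqref{ineq} holds.
\end{theorem}

The corresponding result for torus rank at most $1$ is in \cite{HS}. On the level-$n$ cover $\calA_g^*(n)$ one usually divides the pull-backs of $D,E,F$ by the ramification index $n$. The first inequality then becomes $a\ge12b/n$, and the others are unchanged. We note two consequences.

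\begin{corollary}\label{ample}
The nef cone of $\calA_5^*$ is the simplicial cone spanned by
$$
L,\qquad 12L-D,\qquad 36L-3D-E,\qquad 48L-4D-2E-F.
$$
A divisor is ample if and only if all four inequalities in \eqref{ineq} are strict.
\end{corollary}

\begin{corollary}\label{canonical}
For $g\ge5$ neither $\Delta_1$ nor the reduced boundary of $\calA_g^*$ is $\QQ$-Cartier. For $g\ge5$ and $n\ge3$ the canonical divisor of $\calA_g^*(n)$ is not $\QQ$-Cartier.
\end{corollary}

Thus $\calA_g^*(n)$ is never a minimal model in this range, in contrast with the results of \cite{Hu} for $g=2,3$.

The proof uses neither the list of the $222$ cones nor a computer. Boundary divisors correspond to piecewise linear functions $\psi$ on the cone of quadratic forms. In Sections 2 and 3 we find all such functions in genus $5$, and the concave ones among them, by working inside the three perfect cones. In Section 4 we reduce nefness to a single inequality between $\psi$ and the second moment of the Voronoi cell, which treats all strata at once.

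The products of theta functions used there go back to Weissauer \cite{We}, and their use on the boundary to Hulek \cite{Hu}. The device of multiplying the fibre coordinates by a large integer is taken from \cite{SB}. Second moments appear as local contributions to heights in the work of de Jong and Shokrieh \cite{dJS}.

Writing $D_\psi$ for the divisor of $\psi$ (see Section 1), we are led to the following form of Hulek's conjecture.

\begin{conjecture}
For every $g\ge2$, the divisor $aL-D_\psi$ is nef on $\calA_g^*$ if and only if $\psi$ is concave and $a\ge12\psi(x^2)$.
\end{conjecture}

With Theorem~\ref{main} this is now known for $g\le5$. We do not prove it for $g\ge6$. There Theorem~\ref{partial} gives the predicted inequality only on curves which avoid torus rank $\ge6$.

\section{Support functions}

Let $\Lambda=\ZZ^g$, and let $\Omega_g$ be the cone of positive semi-definite quadratic forms on $\Lambda_\RR$ with rational kernel. We write $B[x]$ for the value of a form, $\langle T,B\rangle=\on{tr}(TB)$ and $\ee(z)=e^{2\pi iz}$. For toroidal compactifications we refer to \cite{AMRT} and \cite{FC}, and for the two Voronoi decompositions to \cite{Sch}.

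A \emph{support function} is a $\on{GL}(g,\ZZ)$-invariant function $\psi$ on $\Omega_g$ which is linear, with rational coefficients, on each cone of the second Voronoi decomposition. It defines a $\QQ$-Cartier divisor $D_\psi$. On the chart of a cone where $\psi=\langle T,\cdot\rangle$, a local equation of $D_\psi$ is $\ee(\langle T,\tau\rangle)$. The multiplicity along the component belonging to a ray is the value of $\psi$ at the primitive integral matrix on that ray.

By toric geometry every $\QQ$-Cartier divisor supported on the boundary is of this form. Since $\on{Pic}(\calA_g)\otimes\QQ=\QQ L$ for $g\ge4$ (see \cite{Mu}), every class in $\on{Pic}(\calA_g^*)\otimes\QQ$ can be written as $aL-D_\psi$. The same holds on $\calA_g^{\le5}$ with $\psi$ defined only on forms of rank at most $5$. Such a function is the same thing as a support function in genus $5$, and we identify the two.

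By $\sD_n$ we mean both the lattice $\{x\in\ZZ^n;\ \sum x_i\text{ even}\}$ and the form $\sum x_i^2$ on it. The \emph{type} of $\psi$ is the triple
$$
b=\psi(x^2),\qquad c=\psi(\sD_4)-4b,\qquad d=\psi(\sD_5)-5b .
$$
As $\psi$ is homogeneous, it is concave if and only if $\psi(B+B')\ge\psi(B)+\psi(B')$ for all $B,B'$. It suffices to test concavity at general points of the walls between maximal cones, because $\psi$ is continuous on every rational polyhedral cone in $\Omega_g$.

\begin{lemma}\label{necessary}
If $aL-D_\psi$ is nef on $\calA_g^{\le5}$, then $\psi$ is concave on $\Omega_5$ and $a\ge12b$.
\end{lemma}

\begin{proof}
A wall in $\Omega_5$ gives complete toric curves which are contracted in the Satake compactification. On these $L$ has degree $0$, and $-D_\psi$ has non-negative degree exactly if $\psi$ is concave across the wall. On the curve $X(1)\times\{A\}$, with $A\in\calA_{g-1}$ fixed, $L$ has degree $1/12$ and $D_\psi$ has degree $b$, as in \cite{Hu}.
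\end{proof}

For $B\in\Omega_g$ let $\widetilde B$ be the largest convex function on $\Lambda_\RR$ which is $\le B$ on $\Lambda$. Its domains of linearity are the Delaunay cells of $B$. A closed Voronoi cone consists of the forms whose Delaunay decomposition is refined by a given one, and $B\mapsto\widetilde B$ is linear on it.

We call a lattice polytope \emph{$B$-empty} if there is an affine function $\lambda$ such that $B-\lambda$ is non-negative on $\Lambda$ and zero at the vertices. Then $\widetilde B=\lambda$ on the polytope. The forms for which a given polytope is empty make up a convex cone. We call a polytope \emph{thin} for an integral linear form $\ell$ if $\ell$ maps it into an interval $[k,k+1]$, $k\in\ZZ$. It is then $\ell^2$-empty, since $(\ell-k)(\ell-k-1)\ge0$ on $\Lambda$. A \emph{tiling} will always be a $\Lambda$-periodic tiling of $\Lambda_\RR$ by lattice polytopes.

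\begin{lemma}\label{linear}
Given a tiling, every support function is linear on the cone of those $B\in\Omega_g$ for which all tiles are $B$-empty.
\end{lemma}

\begin{proof}
For two such forms we have $\widetilde{B+B'}=\widetilde B+\widetilde{B'}$. A sum of convex functions is affine on a cell only if both summands are. Hence $B$ and $B'$ lie in the closed Voronoi cone determined by $B+B'$.
\end{proof}

Put $\|x\|_B^2=\min_{v\in\Lambda}B[x-v]$. We shall use three concave invariant functions:
\begin{gather*}
\psi_P(B)=\max\Big\{\sum c_\ell;\ B=\sum c_\ell\ell^2,\ c_\ell\ge0,\ 0\ne\ell\in\Lambda^\vee\Big\},\\
\psi_2(B)=\frac8{2^g}\sum_{x\in\frac12\Lambda/\Lambda}\|x\|_B^2,\qquad
\psi_\infty(B)=6\int_{\Lambda_\RR/\Lambda}(\widetilde B-B).
\end{gather*}
None of them changes when $B$ is pulled back along a surjection of lattices.

If $T$ is a form on $\Lambda^\vee$ with minimum $1$, then $\psi_P\le\langle T,\cdot\rangle$, with equality on the cone spanned by the squares of the minimal vectors of $T$. So $\psi_P$ defines the boundary of the perfect cone compactification. The function $\psi_\infty$, which underlies Alexeev's proof of projectivity, is clearly a support function. So is $\psi_2$. Indeed, the lattice points nearest to $x\in\frac12\Lambda$ are symmetric about $x$, whence $\|x\|_B^2=\widetilde B(x)-B[x]$.

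\begin{lemma}\label{types}
The types of $\psi_P$, $\psi_2$, $\psi_\infty$ are $(1,0,0)$, $(1,\frac12,\frac14)$, $(1,\frac25,\frac2{15})$.
\end{lemma}

\begin{proof}
All three take the value $1$ at $x^2$. Let $n=4$ or $5$. The coordinates $x_i$ are minimal vectors of the dual of $\sD_n$, so $\psi_P(\sD_n)=n$.

A parity pattern of even weight $w>0$ contains two classes of $\sD_n/2\sD_n$, both of minimal norm $w$. The zero pattern contains classes of minimal norms $0$ and $4$. Hence $\psi_2(\sD_n)=n+2^{3-n}$.

The Delaunay cells of $\sD_n$ are the half-cubes and the cross-polytopes centred at the points $z\in\ZZ^n\setminus\sD_n$. On each cell one checks that
$$
\widetilde B-B=\sum_i\{x_i\}(1-\{x_i\})+\sum_z\max\Big(0,\,1-\sum_i|x_i-z_i|\Big).
$$
This gives $\psi_\infty(\sD_n)=n+3\cdot2^n/(n+1)!$.
\end{proof}

The \emph{second moment} of $Q\in\Omega_h$ is $I(Q)=\int_{\RR^h/\ZZ^h}\|x\|_Q^2\,dx$. It is a concave function of $Q$, and $I(\ell^2)\ge1/12$ for every non-zero integral linear form $\ell$. The next lemma is in the spirit of Magazinov's note \cite{Ma}, where the constant in (i) is lowered to $3$.

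\begin{lemma}\label{moments}
Let $Q\in\Omega_h$ and $s\in\RR^h$. Then
\begin{itemize}
\item[\rm(i)] $\|s\|_Q^2\le4I(Q)$;
\item[\rm(ii)] the mean of $\|x\|_Q^2$ over $\frac1N\ZZ^h/\ZZ^h$ is at least $(1-N^{-2})I(Q)$;
\item[\rm(iii)] the mean of $\|x+s\|_Q^2$ over $\frac12\ZZ^h/\ZZ^h$ is at most $\frac32I(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) integrate $\|s\|_Q^2\le2\|y\|_Q^2+2\|s-y\|_Q^2$ over $y$.

For the rest we may assume, by passing to a limit, that $Q$ is positive definite. Let $\rho(y)\in\RR^h$ be a shortest representative of $y\in\RR^h/\ZZ^h$. If $y$ is uniformly distributed, then $\rho(y)$ has mean zero and $Q[\rho(y)]$ has mean $I(Q)$.

Let $x$ be a uniformly distributed $N$-torsion point, independent of $y$. Then $\rho(x)+\rho(y)/N$ is uniformly distributed on the torus. The mean value of $Q$ at this vector is therefore at least $I(Q)$. It equals the mean in (ii) plus $I(Q)/N^2$, which proves (ii).

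Finally let $y,z$ be independent and uniformly distributed, and put
$$
w=\rho(y+s)-\tfrac12\rho(z)-\tfrac12\rho(2y-z).
$$
Then $w\in s+\frac12\ZZ^h$. Adding a $2$-torsion point to $y$ adds the same point to the class of $w$. So this class is uniformly distributed on $(s+\frac12\ZZ^h)/\ZZ^h$. The three arguments of $\rho$ are uniformly distributed and pairwise independent. Hence $Q[w]$ has mean $(1+\frac14+\frac14)I(Q)$, and (iii) follows from $\|w\|_Q^2\le Q[w]$.
\end{proof}

For a primitive sublattice $K\subset\Lambda$ let $B_K$ be the restriction of $B$ to $K$, and put $B^K[x]=\min_{y\in K_\RR}B[x+y]$. The form $B^K\in\Omega_g$ is pulled back from $\Lambda/K$, and its rank is $\on{rk}B-\on{rk}B_K$.

\begin{proposition}\label{twoineq}
For $\psi=\psi_P$ and $\psi=\psi_2$, and for all $B$ and $K$,
$$
\psi(B)\le\psi(B^K)+12\,I(B_K).
$$
\end{proposition}

\begin{proof}
Write $B=\sum c_\ell\ell^2$ with $\sum c_\ell=\psi_P(B)$. Split this as $B'+B''$, where $B'$ collects the terms with $\ell|_K=0$. Then $B^K=B'+(B'')^K$, so $\psi_P(B^K)$ is at least the sum of the coefficients of $B'$. By concavity $12I(B_K)$ is at least the sum of the coefficients of $B''$. This settles $\psi_P$.

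For $\psi_2$ take $K=\ZZ^h\times0$ and complete the square:
$$
B[(y,u)]=B^K[u]+B_K[y+s(u)].
$$
In each class of $\frac12\ZZ^{g-h}/\ZZ^{g-h}$ choose a representative $u$ minimizing $B^K$. Then
$$
\|(y,u)\|_B^2\le\|u\|_{B^K}^2+\|y+s(u)\|_{B_K}^2 .
$$
Average over $y\in\frac12\ZZ^h/\ZZ^h$ using Lemma~\ref{moments}(iii), then average over $u$ and multiply by $8$.
\end{proof}

\section{The fan in genus 5 (I)}

In this section and the next, $g=5$. We need two classical facts.

First, by Korkine and Zolotareff there are three classes of perfect forms in five variables (see \cite{CS}). The corresponding cones are spanned by the squares of the following linear forms.
\begin{itemize}
\item[$\Pi_1$:] $x_i$ and $x_i-x_j$ on $\Lambda=\ZZ^5$. This cone is also a Voronoi cone.
\item[$\Pi_2$:] $x_i\pm x_j$ on $\Lambda=\ZZ^5\cup(\ZZ+\frac12)^5$.
\item[$\Pi_3$:] $\ell_{ij}=x_i+x_j$ on $\Lambda=\{x\in\ZZ^6\cup(\ZZ+\frac12)^6;\ \sum x_i=0\}$.
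\end{itemize}
Normalize the perfect forms $T$ to have minimum $1$. For $\Pi_1$ and $\Pi_2$ they are half the forms of the root lattices $\mathsf A_5$ and $\sD_5$, so they take integral values on $\Lambda^\vee$. For $\Pi_3$ we have
$$
T\Big[\sum y_ix_i\Big]=\tfrac34\sum y_i^2-\tfrac18\Big(\sum y_i\Big)^2\qquad\Big(y\in\ZZ^6,\ \sum y_i\text{ even}\Big),
$$
and the values lie in $\frac12\ZZ$.

Secondly, in genus $5$ the second Voronoi decomposition refines the perfect cone decomposition (Ryshkov and Baranovskii \cite{RB}; see also \cite[Section 2.3]{ER}). Hence $\psi_P$ is a support function.

Our aim is to compute a support function $\psi$ from its type $(b,c,d)$. On $\Pi_1$ we simply have $\psi=b\psi_P$. The other two cones are handled by one lemma.

A \emph{frame} is a set $W$ of five linear forms which map $\Lambda$ isomorphically onto $\sD_5\subset\ZZ^5$. Thus $\sum_{\ell\in W}\ell^2$ is equivalent to $\sD_5$. Let $z\notin\Lambda$ be a point at which all $\ell\in W$ are integral. The cross-polytope
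$$
\beta_W=\Big\{x;\ \sum_{\ell\in W}|\ell(x-z)|\le1\Big\}
$$
is a lattice polytope, unique up to translation by $\Lambda$. It is empty for $\sum_{\ell\in W}\ell^2$. Its normalized volume is $16$, where a fundamental domain of $\Lambda$ has normalized volume $120$.

\begin{lemma}\label{frames}
Let $R$ be a finite set of pairwise non-proportional primitive linear forms, and $\calF$ a set of frames in $R$. Assume that two frames in $\calF$ share at most one element, and that no element lies in five of them. Assume further that there is a tiling in which each tile is
\begin{itemize}
\item either thin for all $\ell\in R$,
\item or a translate of some $\beta_W$, $W\in\calF$, and thin for all $\ell\in R\setminus W$.
\end{itemize}
If all tiles are $B_0$-empty, then for all $c_\ell\ge0$
$$
\psi\Big(B_0+\sum_{\ell\in R}c_\ell\ell^2\Big)=\psi(B_0)+b\sum_{\ell\in R}c_\ell+d\sum_{W\in\calF}\min_{\ell\in W}c_\ell .
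$$
\end{lemma}

\begin{proof}
Mark an element $\ell_W$ in each $W\in\calF$. The hyperplanes $\ell(x-z)=0$, for $\ell\in W\setminus\{\ell_W\}$, cut $\beta_W$ into $16$ lattice simplices. These are empty for $B_0$, for $\sum_{\ell\in W}\ell^2$, and for every $\ell^2$ with $\ell\in R\setminus\{\ell_W\}$.

Say that $(c_\ell)$ \emph{fits} the marking if its minimum on each $W$ is attained at $\ell_W$. In that case all tiles of the refined tiling are empty for $\sum c_\ell\ell^2$. By Lemma~\ref{linear}, $\psi$ is linear on the cone spanned by $B_0$ and these forms. So we may take $B_0=0$. Moreover both sides of the formula are linear on the set of coefficient vectors fitting one marking, and in particular on those with a given ordering. It is therefore enough to treat the forms $B_J=\sum_{\ell\in J}\ell^2$ for $J\subset R$. We use induction on $|J|$.

If $|J|\le1$ or $J\in\calF$, the formula holds by the definition of $b$ and $d$. Otherwise we can find distinct $\ell,\ell'\in J$ which do not lie in a common frame $W\in\calF$ contained in $J$. This is clear if $J$ contains no such frame. If $W\subsetneq J$, take $\ell\in J\setminus W$. At most four frames pass through $\ell$ and each meets $W$ at most once, so some $\ell'\in W$ will do.

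Now mark each frame not contained in $J$ by an element outside $J$. Mark each frame contained in $J$ by $\ell$ or $\ell'$ if it contains one of them, and arbitrarily otherwise. All four terms of the identity
$$
B_J+B_{J\setminus\{\ell,\ell'\}}=B_{J\setminus\{\ell\}}+B_{J\setminus\{\ell'\}}
$$
fit this marking. Hence both sides of the formula respect the identity, and the induction is complete.
\end{proof}

The Delaunay decompositions which occur in the next two proofs are of course among those classified in \cite{RB}. We verify directly what we need.

\begin{proposition}\label{pi3}
On $\Pi_3$ we have
$$
\psi\Big(\sum_{i<j} c_{ij}\ell_{ij}^2\Big)=b\sum_{i<j} c_{ij}+d\sum_{i=1}^6\min_{j\ne i}c_{ij}.
$$
\end{proposition}

\begin{proof}
The six sets $W_i=\{\ell_{ij};\ j\neq i\}$ are frames, and they satisfy the combinatorial hypothesis of Lemma~\ref{frames}. Every $\ell_{jk}\notin W_i$ is a combination of the elements of $W_i$ with coefficients $\pm\frac12$. So $\beta_{W_i}$ is thin for it.

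For a three-element set $J\subset\{1,\dots,6\}$ let $w_J\in\Lambda$ have entries $\frac12$ on $J$ and $-\frac12$ elsewhere. Consider the lattice simplices
$$
\delta_0=\on{conv}(e_1,\dots,e_6)-e_1,\qquad
\delta_J=\on{conv}\big(\{e_i\}_{i\in J}\cup\{e_j+w_J\}_{j\notin J}\big)-e_1 ,
$$
where we take one $J$ from each of the ten complementary pairs. They are thin for all $\ell_{ij}$, and their normalized volumes are $2$ and $1$ respectively.

Thus the $28$ polytopes $\beta_{W_i}$, $\pm\delta_0$, $\pm\delta_J$ are empty for $\sum\ell_{ij}^2=4\sum x_i^2$. Their circumcentres for this form are their barycentres. Modulo $\Lambda$ these are the six distinct $2$-torsion points $\frac32e_i-\frac14(1,\dots,1)$, and the points $\pm z$ and $\pm z+\frac12w_J$, where $z=\frac16(1,\dots,1)-e_1$ has order $3$. These $28$ points are pairwise incongruent. So the translates of our polytopes lie in distinct Delaunay cells and have disjoint interiors. Since
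$$
6\cdot16+2\cdot2+20\cdot1=120,
$$
they form a tiling. Now apply Lemma~\ref{frames} with $B_0=0$.
\end{proof}

We turn to $\Pi_2$. From now on $i,j,k,l,m$ denote the five indices in some order. Write a form as
$$
B=\sum_i p_ix_i^2+\sum_{i<j}q_{ij}(x_i+s_{ij}x_j)^2,
$$
where $q_{ij}=|B_{ij}|$, $s_{ij}=\pm1$ and $p_i=B_{ii}-\sum_{j\ne i}|B_{ij}|$. Then $B\in\Pi_2$ if and only if $p$ lies in the cone spanned by the $e_i+e_j$. Equivalently,
\begin{equation}\label{facets}
p_i\ge0\quad\text{and}\quad t_i:=\sum_{j\ne i}p_j-p_i\ge0\qquad\text{for all }i.
\end{equation}
On $\Pi_2$ we have $\psi_P=\frac12\sum p_i+\sum q_{ij}$. Put
$$
u_{ij}=p_i+p_j-p_k-p_l-p_m,\qquad G=\{ij;\ u_{ij}>0\}.
$$
Since $u_{ij}+u_{kl}=-2p_m$, no two pairs in $G$ are disjoint. In particular $|G|\le4$. Call the pair $ij$ \emph{odd} if $s_{kl}s_{km}s_{lm}=1$.

\begin{proposition}\label{pi2}
On $\Pi_2$ we have
$$
\psi(B)=b\,\psi_P(B)+\frac c8\Big(\sum_ip_i-\sum_{ij\in G}u_{ij}\Big)
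+d\sum_{ij\in G\ \mathrm{odd}}\min\Big(\frac{u_{ij}}4,\,q_{kl},\,q_{km},\,q_{lm}\Big).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: splitting off a diagonal form.}
Let $p^0=p-\frac12\sum_{ij\in G}u_{ij}(e_i+e_j)$ and $B_0=\sum p_i^0x_i^2$. The value of $u_{kl}$ on a vector $e_{i'}+e_{j'}$ is $2$, $0$ or $-2$ according as the two pairs share two indices, one or none. So $u_{kl}(p^0)=0$ for $kl\in G$.

If, say, $45\notin G$, then $u_{45}(p^0)$ is the sum of $u_{45}$ and those of $u_{12},u_{13},u_{23}$ which are positive. Up to a permutation of $1,2,3$ this sum is $u_{45}$, $-2p_3$, $-t_1$ or $-2(p_4+p_5)$. Hence
\begin{equation}\label{core}
u_{kl}(p^0)\le0\quad\text{for all }kl,
\end{equation}
and this implies $p_m^0\ge0$ for all $m$.

Let $R$ consist of the ten forms $x_i+s_{ij}x_j$ together with the forms $x_i-s_{ij}x_j$ for $ij\in G$. Then $B=B_0+\sum_{\ell\in R}c_\ell\ell^2$. For $ij\notin G$ the coefficient is $q_{ij}$, and for $ij\in G$ the two coefficients are $q_{ij}+u_{ij}/4$ and $u_{ij}/4$.

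For odd $ij\in G$, the forms $x_i\pm x_j$ and the three elements of $R$ in the variables $x_k,x_l,x_m$ make up a frame. Let $\calF$ be the set of these frames. There are at most four, and any two share exactly one element.

\emph{Step 2: a tiling which is empty for $B_0$.}
We describe the construction for the pair $12$, moving the origin to $\frac12(e_1+e_2)$. Lattice points then have either $x_1,x_2\in\ZZ+\frac12$ and $x_3,x_4,x_5\in\ZZ$, or the other way round. Let $S$ be the square with vertices $(\pm\frac12,\pm\frac12,0,0,0)$, let $Q$ be the cube with vertices $(0,0,\pm\frac12,\pm\frac12,\pm\frac12)$, and put $P_{12}=\on{conv}(S\cup Q)$.

This polytope is the union of the six joins of $S$ with a facet of $Q$. The join with the facet $x_3=\frac12$ is also one of the six joins in a translate of $P_{45}$. In this way we obtain $30$ translation classes of joins, each of normalized volume $4$.

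Let $p^0$ be any vector satisfying \eqref{core}, and put $\lambda=-u_{12}(p^0)/2$. Then $0\le\lambda\le p_3^0$. The function
$$
f=\sum p_i^0x_i^2-\tfrac14(p_1^0+p_2^0)-\lambda x_3
$$
vanishes at the vertices of $S$ and of the facet $x_3=\frac12$. At lattice points of the first and second kind we have respectively
$$
f\ge p_3^0x_3^2-\lambda x_3\ge0,\qquad
f\ge p_3^0(x_3^2-\tfrac14)-\lambda(x_3-\tfrac12)\ge0 .
$$
So all joins are $B_0$-empty. If $u_{12}(p^0)=0$, then the whole of $P_{12}$ is $B_0$-empty.

For $p^0=(1,\dots,1)$ the circumcentres of the $30$ joins are incongruent modulo $\Lambda$. In the original coordinates they are the points obtained from $(\frac12,\frac12,\pm\frac14,0,0)$ by permutations. As $30\cdot4=120$, the joins form a tiling.

By Lemma~\ref{linear}, $\psi$ is linear on the cone of diagonal forms satisfying \eqref{core}. By symmetry it is a multiple of $\sum p_i^0$ there. The form $2(x_1^2+\dots+x_4^2)$ lies in this cone and is equivalent to $\sD_4$. Hence
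\begin{equation}\label{diag}
\psi(B_0)=\frac{4b+c}8\sum p_i^0 .
\end{equation}

For the $B_0$ of Step 1 we use a coarser tiling. Its tiles are the translates of the $P_{ij}$ with $ij\in G$, and the joins not contained in any of these. There are no overlaps, because $G$ contains no disjoint pairs. All these tiles are $B_0$-empty.

\emph{Step 3: subdividing the tiles.}
The polytope $P_{12}$ is thin for all $x_i\pm x_k$ with $i\le2<k$.

Suppose the join of $S$ with the facet $x_3=\frac12$ is a tile, so that $12,45\notin G$. It is also thin for $x_3\pm x_4$ and $x_3\pm x_5$. The hyperplanes $x_1+s_{12}x_2=0$ and $x_4+s_{45}x_5=0$ cut it into four lattice simplices which are thin for all of $R$.

Now let $12\in G$. After changing signs of $x_3,x_4,x_5$, the three elements of $R$ in these variables are the $x_k-x_l$ if $12$ is not odd, and the $x_k+x_l$ if it is odd.

In the first case the planes $x_k=x_l$ cut $Q$ into six lattice simplices, all containing the origin. Their joins with the four edges of $S$ subdivide $P_{12}$ into $24$ simplices which are thin for all of $R$.

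In the second case $Q$ is the union of two corner tetrahedra, at the vertices $\pm(\frac12,\frac12,\frac12)$, and the octahedron $O$ spanned by the six other vertices. The polytope $\on{conv}(S\cup O)$ is the cross-polytope of the frame belonging to $12$, and it is thin for the remaining elements of $R$. The rest of $P_{12}$ consists of the eight joins of an edge of $S$ with a corner tetrahedron. These are thin for all of $R$.

Thus Lemma~\ref{frames} applies. Together with \eqref{diag} and the equality $\frac12\sum p_i^0+\sum c_\ell=\psi_P(B)$, it gives the formula.
\end{proof}

\begin{theorem}\label{picard}
For each $(b,c,d)\in\QQ^3$ there is exactly one support function of this type in genus $5$. We write it as $b\psi_P+c\varphi_E+d\varphi_F$. The function $\varphi_E$ vanishes on $\Pi_1$ and $\Pi_3$. The function $\varphi_F$ is non-negative and vanishes on all forms of rank at most $4$.
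\end{theorem}

\begin{proof}
Uniqueness follows from Propositions~\ref{pi3} and \ref{pi2}. Existence holds because the three types in Lemma~\ref{types} are linearly independent. The other claims can be read off from the formulae. In particular, if $\varphi_F(B)>0$, then $B$ dominates a positive multiple of $\sum_{\ell\in W}\ell^2$ for some frame $W$, and so has rank $5$.
\end{proof}

The divisors of $\psi_P,\varphi_E,\varphi_F$ are the divisors $D,E,F$ of the introduction.

\section{The fan in genus 5 (II)}

We next decide which support functions are concave. Besides $\psi_P$ and $\psi_2$, one further extremal function appears.

\begin{proposition}\label{chi}
The function $\chi=3\psi_P+\varphi_E$ is concave.
\end{proposition}

\begin{proof}
On $\Pi_1$ and $\Pi_3$ the function $\chi=3\psi_P$ is linear. On $\Pi_2$ the function $8\varphi_E$ is the minimum, over all sets $G'$ of pairs, of
$$
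\mu(p)=\sum p_i-\sum_{ij\in G'}u_{ij}.
$$
We have $\mu(e_k+e_l)\ge0$ for all $kl$. As a function of $B$, the expression $\mu(p)$ is a linear function minus $\sum\mu(e_k+e_l)|B_{kl}|$, so it is concave. Hence $\chi$ is concave on $\Pi_2$.

It remains to test concavity at a general point of a facet between two perfect cones. If neither cone is equivalent to $\Pi_2$, then $\chi=3\psi_P$ on both sides and there is nothing to prove. So consider a facet of $\Pi_2$. Let $T$ and $T'$ be the linear functions which equal $\psi_P$ on $\Pi_2$ and on the neighbouring cone. By \eqref{facets} the facet is, up to a permutation, of one of two kinds.

\smallskip
\emph{(a) The facet lies in $t_1=0$.} It is then the zero set in $\Pi_2$ of
$$
\nu=\frac14\Big(\sum_{j>1}B_{jj}-B_{11}-2\sum_{1<j<k}s_{jk}B_{jk}\Big)
$$
for some fixed signs $s_{jk}$. It has $14$ generators, the squares of $x_1\pm x_j$ and of $x_j+s_{jk}x_k$. On the six other generators of $\Pi_2$ we have $\nu=1$.

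Write $T'=T+\rho\nu$ with $\rho>0$. Evaluating on one of these six generators shows that $\rho\ge\frac12$, and that $\rho\ge1$ if the neighbour is equivalent to $\Pi_2$. Near a general point of the facet, on the side of $\Pi_2$, we have
$$
t_1=4\nu,\qquad u_{1j}=2p_j-t_1>0,\qquad u_{jk}=t_1-2p_l-2p_m<0\quad(j,k,l,m>1).
$$
Hence $\varphi_E=\frac38t_1=\frac32\nu$, and $\chi=3T+\frac32\nu$ for $\nu\ge0$. On the other side $\chi=3T+\kappa\nu$ for some $\kappa$, and we must show that $\kappa\ge\frac32$.

If the neighbour is not equivalent to $\Pi_2$, then $\kappa=3\rho\ge\frac32$. If it is, then the facet is of kind (a) for the neighbour as well, because facets of kind (b) have $16$ generators. Let $\nu'$ and $\rho'\ge1$ be the corresponding data. From $T-T'=\rho'\nu'$ we get $\nu'=-(\rho/\rho')\nu$. Therefore
$$
\kappa=3\rho-\tfrac32\,\rho/\rho'\ge\tfrac32\rho\ge\tfrac32 .
$$

\smallskip
\emph{(b) The facet lies in $p_5=0$.} After sign changes its $16$ generators are the squares of $x_j\pm x_k$ and $x_j-x_5$, where $j,k\le4$. The other generators of $\Pi_2$ are the $X_j=(x_j+x_5)^2$.

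The substitution $x_i\mapsto x_i-\frac12(x_1+x_2+x_3+x_4)$, $1\le i\le5$, is an involution $\iota$ of $\Lambda$. It preserves the facet but not $\Pi_2$. So the neighbour is $\iota\Pi_2$, with generators $X_j'=\iota X_j$ off the facet. Expanding both sides gives
\begin{equation}\label{rel}
X_4+X_1'=(x_2-x_5)^2+(x_3-x_5)^2+(x_2+x_4)^2+(x_3+x_4)^2-(x_2-x_3)^2 .
\end{equation}
Permuting indices we obtain such a relation for $X_i+X_j'$ whenever $i\ne j$.

Fix a general point of the facet. Let $\lambda$ and $\lambda'$ be the linear functions which equal $\varphi_E$ near this point in $\Pi_2$ and in $\iota\Pi_2$. They agree on the span of the facet. Concavity means that $(3T'+\lambda')(X_i)\ge(3T+\lambda)(X_i)$ for one, and hence every, index $i$. By \eqref{rel} we have $T(X_i+X_j')=3$, while $T(X_i)=T'(X_j')=1$. So the condition is equivalent to
\begin{equation}\label{need}
\lambda(X_i)+\lambda'(X_j')-\lambda(X_i+X_j')\le3\qquad\text{for some }i\ne j.
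\end{equation}

At our point $u_{j5}=-t_j<0$, and $u_{jk}=-u_{lm}\ne0$ for $j,k,l,m\le4$. Hence $G$ is, up to a permutation, $\{12,13,23\}$ or $\{12,13,14\}$. Accordingly
$$
\lambda=\tfrac12(p_4+p_5)\qquad\text{or}\qquad\lambda=\tfrac14(p_2+p_3+p_4-p_1)+\tfrac12p_5 .
$$
Here $p_i=B_{ii}-\sum_js_{ij}B_{ij}$ is made linear by keeping the signs of our point, so that $s_{j5}=-1$. With this convention $(x_k+s_{kl}x_l)^2$ has $p=0$, and $(x_k-s_{kl}x_l)^2$ has $p=2e_k+2e_l$.

It follows that $\lambda$ takes only the values $0$ and $1$ on the generators of the facet. By \eqref{rel} this gives $\lambda(X_i+X_j')\ge-1$. It also follows that the values $\lambda(X_1),\dots,\lambda(X_4)$ are, in some order,
$$
1,\,1,\,1,\,2\qquad\text{or}\qquad\tfrac12,\,\tfrac32,\,\tfrac32,\,\tfrac32 .
$$
By symmetry the values $\lambda'(X_j')$ also form one of these two lists. In every combination there are $i\ne j$ with $\lambda(X_i)+\lambda'(X_j')\le2$. This proves \eqref{need}.
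\end{proof}

\begin{theorem}\label{concave}
The support function $\psi$ of type $(b,c,d)$ is concave if and only if
$$
d\ge0,\qquad c-2d\ge0,\qquad b-3c+2d\ge0 .
$$
\end{theorem}

\begin{proof}
Comparing types we find
$$
\psi=(b-3c+2d)\,\psi_P+(c-2d)\,\chi+4d\,\psi_2 .
$$
So the conditions are sufficient.

Conversely, let $\psi$ be concave. Since $\sD_5$ is a sum of five squares of primitive linear forms, $d\ge0$.

Next take, in $\Pi_2$,
$$
B=2x_1^2+2x_2^2+\sum_{3\le k<l}(x_k+x_l)^2,\qquad B'=2\sum_{j\ge2}x_j^2 .
$$
By Proposition~\ref{pi2} the values of $\psi$ at $B$, $B'$ and $B+B'$ are $5b+d$, $4b+c$ and $9b+\frac32c$. Hence $c\ge2d$.

Finally put $y=x_2+x_3+x_4+x_5$ and
\begin{gather*}
B_1=\sum_{j\ge2}\big((x_1+x_j)^2+(x_1-x_j)^2\big)+\sum_{2\le j<k}(x_j+x_k)^2,\\
B_2=B_1+y^2,\qquad B_3=4x_1^2+2\sum_{j\ge2}x_j^2 .
\end{gather*}
Then $B_1=2B_3+y^2$, and so $2B_1=B_2+2B_3$. Proposition~\ref{pi2} gives $\psi(B_1)=14b+4d$ and $\psi(B_3)=6b+\frac32c$.

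The six linear forms $x_j-\frac y2$ ($j\ge2$) and $\frac y2\pm x_1$ add up to zero. Their pairwise sums are, up to sign, the $15$ forms occurring in $B_2$, and these generate $\Lambda^\vee$. Thus $B_2$ is equivalent to $\sum\ell_{ij}^2\in\Pi_3$, and $\psi(B_2)=15b+6d$ by Proposition~\ref{pi3}. The inequality $2\psi(B_1)\ge\psi(B_2)+2\psi(B_3)$ now reads $b-3c+2d\ge0$.
\end{proof}

\section{Curves in the strata}

We return to arbitrary $g\ge5$. The following criterion covers curves meeting the interior and curves in the boundary at the same time.

\begin{proposition}\label{criterion}
Let $\psi$ be a non-negative concave support function in genus $5$, and let $a\ge0$ be rational. Suppose that
\begin{equation}\label{star}
\psi(B)\le\psi(B^K)+a\,I(B_K)
\end{equation}
for all $B\in\Omega_g$ of rank at most $5$ and all primitive sublattices $K\subset\Lambda$. Then $(aL-D_\psi).C\ge0$ for every complete irreducible curve $C\subset\calA_g^{\le5}$.
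\end{proposition}

\begin{proof}
\emph{Step 1: theta functions along a stratum.}
The general point of $C$ lies in the stratum of a Voronoi cone $\sigma$, possibly $\sigma=0$. We may assume that the forms in the relative interior of $\sigma$ have kernel $K_\RR$, where $K=\ZZ^h\times0$ and $r=g-h\le5$. Write
$$
\tau=\begin{pmatrix}\tau_1&\tau_2\\{}^t\tau_2&\tau_3\end{pmatrix},\qquad\tau_1\in\HH_h .
$$
Points of the stratum are represented by $\tau_1$, $\tau_2$ and the class of $\tau_3$ modulo the complex span of $\sigma$. Fix a point $x\in C$ in the stratum, and a representative with first two entries $\tau_1^0,\tau_2^0$.

For $m=(m',m'')\in\QQ^{2h}$ and $u\in\ZZ^r$ define
$$
\vartheta_{m,u}(\tau)=\Theta_m(\tau_1,\tau_2u)^2\,\ee(\tau_3[u])
=\Big(\sum_{k\in\ZZ^h+m'}\ee\big(\tfrac12\tau[(k,u)]+k\cdot m''\big)\Big)^2 ,
$$
where $\Theta_m$ is the theta function of genus $h$ with characteristic $m$. If $h=0$ we set $\Theta_m=1$. Every Fourier exponent $T$ of $\vartheta_{m,u}$ satisfies
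\begin{equation}\label{order}
\langle T,B\rangle\ \ge\min_{k\in\ZZ^h+m'}B[(k,u)]\qquad(B\in\Omega_g).
\end{equation}
The right-hand side is at least $B^K[u]$, and for $u=0$ it equals $\|m'\|_{B_K}^2$.

Let $P\subset\Gamma_g$ be the subgroup acting trivially on the rank $r$ isotropic lattice of our cusp. It is the semidirect product of $\Gamma_h$ with a Heisenberg group. The transformation formulae for theta functions \cite[Chapters I and II]{Ig} give two facts; compare \cite[Proposition~2.3]{Hu} for $r=1$.
\begin{itemize}
\item For sufficiently divisible $n$, the function $\vartheta_{m,u}$ transforms as a modular form of weight $1$ under $P\cap\Gamma_g(n)$.
\item For $\gamma\in\Gamma_h$, the transform $\vartheta_{m,u}|\gamma$ is a constant multiple of $\vartheta_{\gamma^*m,u}$. Here $\gamma^*$ is a bijection of $(\QQ/\ZZ)^{2h}$ which preserves $(\frac1N\ZZ/\ZZ)^{2h}$ for every even $N$.
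\end{itemize}
We shall form products of these functions with positive rational exponents. It is understood that one passes to a sufficiently divisible power, and that weights and Fourier exponents are scaled back accordingly.

\emph{Step 2: a product which does not vanish at $x$.}
Fix a rational $\eps>0$. For even $N$ let $M$ be the set of $m\in(\frac1N\ZZ/\ZZ)^{2h}$ with $\Theta_m(\tau_1^0,0)\ne0$. The proportion $\delta_N$ of characteristics outside $M$ tends to $0$, because the theta divisor is a closed set of measure zero. Put
$$
\Phi_1=\prod_{m\in M}\vartheta_{m,0}^{\,(a+\eps)/N^{2h}} .
$$
Its weight is at most $a+\eps$. By \eqref{order} and Lemma~\ref{moments}(i),(ii), every Fourier exponent $T$ of any $\Phi_1|\gamma$ satisfies
$$
\langle T,B\rangle\ge(a+\eps)(1-N^{-2}-4\delta_N)\,I(B_K)\ge a\,I(B_K)
$$
for all $B$, once $N$ is large.

Next we use the concavity of $\psi$ on $\Omega_r$, the cone of forms pulled back from $\Lambda/K$. Choose a maximal cone of $\Omega_r$ containing $\sigma$. It gives a rational symmetric $r\times r$ matrix $S$ with $\langle S,\cdot\rangle\ge\psi$ on $\Omega_r$ and with equality on $\sigma$. As $\psi\ge0$, the matrix $S$ is positive semi-definite. So
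$$
S=\sum_jc_j\,u_j\,{}^tu_j,\qquad c_j\in\QQ_{>0},\ u_j\in\ZZ^r .
$$
Replacing $(c_j,u_j)$ by $(c_j/\nu^2,\nu u_j)$ for a large integer $\nu$, we can arrange that $\sum c_j\le\eps$. Choose rational characteristics $m_j$ with $\Theta_{m_j}(\tau_1^0,\tau_2^0u_j)\ne0$, and put
$$
\Phi_2=\prod_j\vartheta_{m_j,u_j}^{\,c_j}.
$$
By \eqref{order}, every Fourier exponent $T$ of any $\Phi_2|\gamma$ satisfies
$$
\langle T,B\rangle\ge\langle S,B^K\rangle\ge\psi(B^K).
$$

The product $\Phi=\Phi_1\Phi_2$ has weight $w\le a+2\eps$. In view of \eqref{star}, all Fourier exponents $T$ of all $\Phi|\gamma$, $\gamma\in\Gamma_h$, satisfy
\begin{equation}\label{final}
\langle T,B\rangle\ge\psi(B)\qquad\text{whenever }\on{rk}B\le5 .
\end{equation}

\emph{Step 3: the resulting section.}
Take $n\ge3$ so divisible that $\Phi$ is modular for $P\cap\Gamma_g(n)$. This group is the stabilizer of $\sigma$ in $\Gamma_g(n)$. Indeed, the automorphism group of $\sigma$ in $\on{GL}(r,\ZZ)$ is finite, and so meets the level-$n$ congruence subgroup trivially.

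Let $Y$ be the normalization of the closure of the stratum of $\sigma$ in the level-$n$ cover of $\calA_g^{\le5}$. The group $\Gamma_h$ acts transitively on the rational Lagrangian subspaces which contain the isotropic lattice of our cusp. Hence $Y$ is covered by the orbit closures belonging to $\sigma$ in the toric charts of the cones $\gamma\sigma_1$, where $\gamma\in\Gamma_h$ and $\sigma_1\subset\Omega_g$ is a cone of rank at most $5$ having $\sigma$ as a face. These pieces are glued by the stabilizer of $\sigma$.

If $\psi=\langle T_1,\cdot\rangle$ on $\sigma_1$, then \eqref{final} shows that $(\Phi|\gamma)\,\ee(-\langle T_1,\tau\rangle)$ is holomorphic on the corresponding chart. Therefore $\Phi$ defines a section of a positive multiple of $wL-D_\psi$ on $Y$.

On the chart of $\sigma$ we can use the local generator $\ee(\langle S,\tau_3\rangle)$. The section is then given by a product of powers of the $\Theta_m(\tau_1,0)$, $m\in M$, and of the $\Theta_{m_j}(\tau_1,\tau_2u_j)$. So it does not vanish at the chosen point over $x$. There is a complete curve in $Y$ through this point which covers $C$. It follows that $(wL-D_\psi).C\ge0$.

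Since $L$ is nef, we obtain $((a+2\eps)L-D_\psi).C\ge0$. Now let $\eps$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{partial}]
As $\calA_5^{\le5}=\calA_5^*$, it suffices to prove Theorem~\ref{partial}. By Theorem~\ref{picard} the classes $L,D,E,F$ span the rational Picard group. Let $\psi$ have type $(b,c,d)$, so that $D_\psi=bD+cE+dF$.

If $aL-D_\psi$ is nef, then \eqref{ineq} holds by Lemma~\ref{necessary} and Theorem~\ref{concave}. Applying this to a numerically trivial divisor and to its negative shows that $L,D,E,F$ are linearly independent.

Conversely assume \eqref{ineq}. Then $\psi$ is a non-negative combination of $\psi_P$, $\chi$ and $\psi_2$, so it is concave and non-negative. We verify \eqref{star}. If $B_K=0$, then $B^K=B$ and there is nothing to prove. Otherwise $B^K$ has rank at most $4$. Consider
$$
\psi^+=(b-2c)\,\psi_P+2c\,\psi_2=\psi+\tfrac12(c-2d)\,\varphi_F .
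$$
The coefficients $b-2c$, $2c$ and $c-2d$ are non-negative. By Theorem~\ref{picard} we have $\psi\le\psi^+$, with equality at $B^K$. Proposition~\ref{twoineq} now yields
$$
\psi(B)\le\psi^+(B)\le\psi^+(B^K)+12b\,I(B_K)\le\psi(B^K)+a\,I(B_K).
$$
Hence $aL-D_\psi$ is nef by Proposition~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of the corollaries]
We have
\begin{multline*}
aL-bD-cE-dF=(a-12b)L+(b-3c+2d)(12L-D)\\
+(c-2d)(36L-3D-E)+d\,(48L-4D-2E-F).
\end{multline*}
Together with Kleiman's criterion this gives Corollary~\ref{ample}.

If $\Delta_1$ or the reduced boundary were $\QQ$-Cartier, it would have a non-negative support function with $\psi(x^2)=1$ and $\psi(\sD_5)\le1$. Then $b=1$ and $d\le-4$. Proposition~\ref{pi3} would give $\psi(\sum\ell_{ij}^2)=15b+6d<0$, a contradiction. For $n\ge3$ the canonical divisor of $\calA_g^*(n)$ is $(g+1)L$ minus the reduced boundary, so the same argument applies to it.
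\end{proof}

\begin{rem}
The proof of Proposition~\ref{criterion} works for any bound on the torus rank, and Proposition~\ref{twoineq} holds in every genus. What is missing for $g\ge6$ is an upper bound for an arbitrary concave support function, which in genus $5$ came from the explicit formulae of Section~2. That method does not carry over, since in genus $6$ the second Voronoi decomposition no longer refines the perfect cone decomposition \cite{ER}.
\end{rem}

\end{document}
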